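# A short elementary proof of Brian's theorem on quotients of the shift on ω\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brian proved that a dynamical system of weight at most $\aleph_1$ is a quotient of the shift on $\omega^*$ if and only if it is weakly incompressible. We give a short, self-contained proof. It uses closed walks in finite directed graphs and one compactness lemma, which is proved by diagonalization and counting.

## 1. Introduction

A *dynamical system* $(X,f)$ is a nonempty compact Hausdorff space $X$ with a continuous map $f:X\to X$. It is *weakly incompressible* if no open set $U$ with $\emptyset\ne U\ne X$ satisfies $f(\overline U)\subseteq U$.

Let $\omega^*$ be the space of nonprincipal ultrafilters on $\omega$. The *shift* $\sigma:\omega^*\to\omega^*$ is defined by
$$A\in\sigma(p)\iff\{i: i+1\in A\}\in p .$$
The system $(X,f)$ is a *quotient* of $(\omega^*,\sigma)$ if there is a continuous surjection $Q:\omega^*\to X$ with $Q\circ\sigma=f\circ Q$.

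**Theorem (Brian [2]).** *A dynamical system of weight at most $\aleph_1$ is a quotient of $(\omega^*,\sigma)$ if and only if it is weakly incompressible.*

### Previous proofs

The metrizable case, stated in terms of $\omega$-limit sets, is due to Sharkovsky [11] and Bowen [1]. The full theorem implies Parovičenko's theorem on continuous images of $\omega^*$. It also implies the theorem of Dow and Hart [7] that every continuum of weight at most $\aleph_1$ is a continuous image of $[0,\infty)^*$.

Brian's proof [2] adapts the method of Dow and Hart. A continuous $\omega_1$-chain of countable elementary submodels presents $(X,f)$ as an inverse limit of metrizable systems. A strengthened form of Bowen's theorem provides an approximate orbit in the first of these. This orbit is lifted along the chain by reflecting finite open covers from each model into the previous one. Brian later extended the theorem to actions of countable semigroups, by the same method [3]. These are the only proofs of the full theorem that I know of.

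Related results have been obtained from saturation theorems in model theory. Farah [8, Theorem 4.9] derives the Dow–Hart theorem from the countable saturation of the C\*-algebra $C([0,\infty)^*)$. Brian and Farah [5] study saturation and existential theories for trivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$, a setting that corresponds to homeomorphisms of zero-dimensional spaces.

### What is new

The contribution is a simpler proof of the full theorem, in ZFC, for arbitrary $X$ and arbitrary continuous $f$. It rests on three observations.

1. Pulling the graph of $f$ back to a Cantor cube replaces approximate orbits by exact walks in finite directed graphs.
2. If the required sequence is sought in blocks of length $n!$, then any finitely many of the requirements on it can be met by repeating a single closed walk.
3. There are only countably many finite graphs up to isomorphism. This is enough to meet all $\aleph_1$ requirements together, by choosing one coordinate at a time.

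The proof needs no elementary submodels, saturation theorems, inverse limits, metrizable factors or star refinements. It does not assume the metrizable case or the equivalence of weak incompressibility with chain transitivity. It takes for granted only Tychonoff's embedding theorem and basic facts about compactness and ultrafilters.

Several ingredients are borrowed. Concatenating loops through a base point comes from the proofs of Bowen and Brian [1, 2]. Finite directed graphs are used to study the shift in [4]. The lemma of Section 2 is an elementary special case of two classical facts: reduced products modulo the cofinite filter are $\aleph_1$-saturated (Jónsson and Olin [9]), and $\aleph_1$-saturated models are universal for models of size $\aleph_1$ (see [6], and [10] for a related embedding theorem). We prove the lemma directly and use neither fact.

Throughout, "almost all" means "all but finitely many".

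## 2. A compactness lemma

Let $K_1,K_2,\dots$ be nonempty sets, and let $K=\prod_{n\ge1}K_n$. We consider *unknowns* $u_\alpha$, for $\alpha<\omega_1$, that take values in $K$.

By a *relation* we mean a sequence $P=(P_n)_{n\ge1}$ with $P_n\subseteq K_n^k$, where $k$ is finite and does not depend on $n$. A *condition* is an expression $P(t_1,\dots,t_k)$ in which each $t_j$ is either an unknown or a *constant*, that is, an element of $K$.

An assignment of values to the unknowns satisfies this condition *at $n$* if
$$(t_1(n),\dots,t_k(n))\in P_n .$$
It *satisfies* the condition if it does so at almost all $n$.

A *system* is a set of conditions. It is *solvable* if some assignment satisfies all its conditions, and *finitely solvable* if every finite subsystem is solvable.

**Lemma.** *If a finitely solvable system $\Sigma$ involves only countably many relations and constants, then it is solvable.*

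*Proof.* Suppose first that $\Sigma=\{C_1,C_2,\dots\}$ is countable. Let $s_m$ be a solution of $\{C_1,\dots,C_m\}$. Choose $N_1<N_2<\cdots$ so that $s_m$ satisfies $C_1,\dots,C_m$ at every $n\ge N_m$. For each unknown $u$ put
$$s(u)(n)=s_m(u)(n)\qquad\text{when } N_m\le n<N_{m+1},$$
and define $s(u)(n)$ arbitrarily for $n<N_1$. Then $s$ satisfies $C_m$ at every $n\ge N_m$, so $s$ solves $\Sigma$.

In the general case, we choose values $a_\alpha\in K$ by recursion on $\alpha<\omega_1$. For $\alpha\le\omega_1$, let $\Sigma_\alpha$ be the result of replacing $u_\xi$ in $\Sigma$ by the constant $a_\xi$, for all $\xi<\alpha$. We require only that each $\Sigma_\alpha$ be finitely solvable.

This holds for $\alpha=0$. It is preserved at a limit $\alpha\le\omega_1$, because each finite subsystem of $\Sigma_\alpha$ is contained in $\Sigma_\beta$ for some $\beta<\alpha$.

Now suppose that $\alpha<\omega_1$ and $\Sigma_\alpha$ is finitely solvable. Call two finite subsystems of $\Sigma_\alpha$ *similar* if one is obtained from the other by permuting the unknowns $u_\beta$ with $\beta>\alpha$. There are only countably many similarity classes. Indeed, $\Sigma_\alpha$ involves only countably many relations and constants, since $\alpha$ is countable, and such a permutation can move the unknowns of any finite subsystem into the countable set $\{u_{\alpha+j}:j<\omega\}$.

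Choose one subsystem from each class. Their union is a countable subsystem of $\Sigma_\alpha$, so it has a solution by the first paragraph. Let $a_\alpha$ be the value of $u_\alpha$ in this solution. Every finite subsystem of $\Sigma_\alpha$ is similar to a chosen one, so it too has a solution with $u_\alpha=a_\alpha$. Thus $\Sigma_{\alpha+1}$ is finitely solvable.

Finally, $\Sigma_{\omega_1}$ is finitely solvable and has no unknowns, so all its conditions are true. Hence $(a_\alpha)_{\alpha<\omega_1}$ solves $\Sigma$. ∎

## 3. Proof of the theorem

### Sufficiency

Let $(X,f)$ be weakly incompressible and of weight at most $\kappa=\omega_1$. Only Step 3 depends on this value of $\kappa$.

**Step 1. Finite graphs.** The space $X$ embeds in $[0,1]^\kappa$, which is a continuous image of $(2^\omega)^\kappa\cong2^\kappa$. Taking the preimage of $X$, we obtain a closed set $Z\subseteq 2^\kappa$ and a continuous surjection $h:Z\to X$. Fix $b\in Z$, and put
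$$R=\{(z,z')\in Z\times Z: f(h(z))=h(z')\}.$$
This is a closed subset of $2^\kappa\times2^\kappa$.

Below, $E$ and $F$ denote nonempty finite subsets of $\kappa$, and $z|F$ is the restriction of $z$ to $F$. Let $G_F$ be the finite directed graph, with loops allowed, that has

- vertices $z|F$ for $z\in Z$,
- edges $z|F\to z'|F$ for $(z,z')\in R$, and
- the distinguished vertex $b|F$, called its *root*.

**Claim.** *In $G_F$ there is a walk of positive length from any vertex to any vertex.*

*Proof.* Fix a vertex $v$, and let $S$ be the set of vertices reachable from $v$ by walks of positive length. Since $h$ is onto, every vertex has an outgoing edge, so $S\ne\emptyset$. The sets
$$A=\{z\in Z: z|F\in S\}\qquad\text{and}\qquad B=Z\setminus A$$
are compact. No edge leaves $S$, so $f(h(A))$ is disjoint from $h(B)$. The open set $U=X\setminus h(B)$ is contained in the closed set $h(A)$. Therefore
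$$f(\overline U)\subseteq f(h(A))\subseteq U .$$
As $A\neq\emptyset$, the second inclusion shows that $U\ne\emptyset$. Weak incompressibility gives $U=X$. So $B=\emptyset$, and $S$ contains every vertex. ∎

**Step 2. Tours.** A *word* is a nonempty finite sequence of points of $2^\kappa$. Call a word $(y_1,\dots,y_\ell)$ an *$F$-tour* if
$$y_1|F\to y_2|F\to\cdots\to y_\ell|F\to y_1|F$$
is a walk in $G_F$ that starts at the root and visits every vertex. We need three facts.

- **(a)** For every $F$ there is an $F$-tour. By the Claim, we can walk from the root through all the vertices and back. We then extend each vertex on this walk to a point of $2^\kappa$.
- **(b)** A concatenation of finitely many $F$-tours is an $F$-tour, since they all start at the root.
- **(c)** If $E\subseteq F$, then every $F$-tour is an $E$-tour. Indeed, the restriction map $G_F\to G_E$ preserves edges and the root, and is onto on vertices.

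**Step 3. One sequence of words for all $F$.** We show:

> $(\ast)$ There are words $w_1,w_2,\dots$ such that, for every $F$, almost all $w_n$ are $F$-tours.

We look for $w_n$ of length $n!$. Regard such a word as a zero–one matrix with $n!$ rows and $\omega_1$ columns, and let $K_n=\{0,1\}^{n!}$ be the set of possible columns. An assignment of values in $K=\prod_nK_n$ to the unknowns is then the same thing as a sequence of such words: $u_\alpha(n)$ is column $\alpha$ of $w_n$.

Given $F=\{\alpha_1<\dots<\alpha_k\}$, identify $2^F$ with $2^k$ by this enumeration. Let $P^F_n\subseteq K_n^k$ be the set of $n!\times k$ matrices whose rows, read cyclically, form a closed walk in $G_F$ that starts at the root and visits every vertex. The statement "almost all $w_n$ are $F$-tours" is exactly the condition
$$P^F(u_{\alpha_1},\dots,u_{\alpha_k}).$$
Let $\Sigma$ be the system of all these conditions. It has no constants.

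The relation $P^F$ is determined by a rooted directed graph whose vertex set is a subset of $2^k$. For each $k$ there are finitely many such graphs. So $\Sigma$ involves only countably many relations.

The system $\Sigma$ is also finitely solvable. Given $F_1,\dots,F_m$, use (a) to choose an $(F_1\cup\dots\cup F_m)$-tour $w$, of length $\ell$ say. For $n\ge\ell$, let $w_n$ be $w$ repeated $n!/\ell$ times, and choose the earlier $w_n$ arbitrarily. By (b) and (c), $w_n$ is an $F_j$-tour for all $n\ge \ell$ and all $j\le m$.

By the Lemma, $\Sigma$ is solvable. This proves $(\ast)$.

**Step 4. The quotient map.** Concatenate $w_1,w_2,\dots$ into one sequence $(z_i)_{i<\omega}$ in $2^\kappa$. By $(\ast)$ and (b), for every $F$:

- **(i)** $z_i|F\to z_{i+1}|F$ is an edge of $G_F$ for almost all $i$;
- **(ii)** each vertex of $G_F$ equals $z_i|F$ for infinitely many $i$.

Define $g:\omega^*\to2^\kappa$ by $g(p)=p\text{-}\lim_i z_i$. This map is continuous, and $g(\sigma(p))=p\text{-}\lim_i z_{i+1}$.

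Let $p\in\omega^*$. For each $F$, the set
$$\{i:\ z_i|F=g(p)|F\ \text{ and }\ z_{i+1}|F=g(\sigma(p))|F\}$$
belongs to $p$, so it is infinite. By (i), $g(p)|F\to g(\sigma(p))|F$ is an edge of $G_F$. Thus every basic neighbourhood of $(g(p),g(\sigma(p)))$ meets $R$. Since $R$ is closed,
$$(g(p),g(\sigma(p)))\in R .$$
Hence $g$ maps into $Z$, and the continuous map $Q=h\circ g:\omega^*\to X$ satisfies $f\circ Q=Q\circ\sigma$.

Finally, let $z\in Z$. The sets $I_F=\{i: z_i|F=z|F\}$ are infinite by (ii), and $I_E\cap I_F=I_{E\cup F}$. So some $p\in\omega^*$ contains all of them, and then $g(p)=z$. Thus $g$ maps onto $Z$, and $Q$ maps onto $X$. This proves sufficiency.

### Necessity

This is the standard argument. Let $Q:\omega^*\to X$ be a continuous surjection with $Q\circ\sigma=f\circ Q$. Suppose that $U$ is open, $\emptyset\ne U\ne X$, and $f(\overline U)\subseteq U$. By compactness there is a clopen set $A^*=\{p\in\omega^*:A\in p\}$, with $A\subseteq\omega$, such that
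$$\emptyset\ne Q^{-1}(f(\overline U))\subseteq A^*\subseteq Q^{-1}(U)\ne\omega^* .$$
Then $A$ is infinite and has infinite complement. So $\{i\in A:i+1\notin A\}$ is infinite, and it belongs to some $p\in\omega^*$. For this $p$ we have $p\in A^*$ and $\sigma(p)\notin A^*$. But $Q(p)\in U$ gives $Q(\sigma(p))=f(Q(p))\in f(\overline U)$, so $\sigma(p)\in A^*$. This contradiction completes the proof of the theorem. ∎

## 4. Remarks

**The lifting obstruction.** A quotient map from $(\omega^*,\sigma)$ onto a factor of a weakly incompressible system need not lift to that system, even in the metrizable case [2, Example 3.4]. This is why elementary submodels are used in [2]. Our recursion avoids the problem because its hypothesis, finite solvability, concerns all the conditions, including those that mention coordinates not yet chosen.

**Weight less than $\mathfrak p$.** Brian also proves the theorem for weight less than the pseudo-intersection number $\mathfrak p$, using Bell's theorem and a $\sigma$-centered poset [2, Section 5]. In our setting this follows directly from the definition of $\mathfrak p$, and only Step 3 changes.

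Let $\omega\le\kappa<\mathfrak p$. Since $\kappa\le\mathfrak c$, the cube $2^\kappa$ has a countable dense subset $D$. Let $W$ be the countable set of words with entries in $D$, and let $T_F\subseteq W$ consist of the $F$-tours. Each $T_F$ is infinite, by density, (a) and (b). By (c), $T_{E\cup F}\subseteq T_E\cap T_F$. There are fewer than $\mathfrak p$ sets $T_F$, so some infinite set $\{w_1,w_2,\dots\}\subseteq W$ is almost contained in each of them. This gives $(\ast)$.

**The formulation with $\omega$-limit sets.** The $\omega$-limit set of a point $y$ in a system $(Y,T)$ is the set of cluster points of its orbit, namely $\{p\text{-}\lim_i T^i(y):p\in\omega^*\}$. Brian's second statement of the theorem replaces "a quotient of $(\omega^*,\sigma)$" by "isomorphic to an $\omega$-limit set". For completeness, we recall why these are equivalent [2, Theorem 2.4].

The map $p\mapsto p\text{-}\lim_iT^i(y)$ is a quotient map onto the $\omega$-limit set of $y$. Conversely, given a quotient map $Q:\omega^*\to X$, form $Y$ from $\beta\omega$ by collapsing each fibre of $Q$ to a point. The corresponding equivalence relation is closed and is preserved by the shift of $\beta\omega$. So $Y$ is compact Hausdorff and inherits a continuous self-map. The $\omega$-limit set of the image of $0$ is the image of $\omega^*$, which is a copy of $(X,f)$.
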